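\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sg}{\Sigma}
\newcommand{\Y}{\Sigma\times S^1}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\db}{\bar\partial}
\newcommand{\spinc}{$\mathrm{Spin}^c$}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vol}{\mathrm{vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Basic classes without summing over rim tori]
{Seiberg-Witten basic classes of glued manifolds without summing over rim tori}
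\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Seiberg-Witten invariants of a connected sum of two $4$-manifolds along a surface of self-intersection zero, one \spinc{} structure at a time. We find exactly which values a basic class can take on the surface. For each value we give a product formula, with the least possible number of terms, involving only sums with a fixed finite family of manifolds. Examples exhibit basic classes which cancel when one sums over rim tori.
\end{abstract}

\maketitle

\section{Statement of results}
\label{sec:1}

Summing two $4$-manifolds along a surface is one of the main sources of examples in smooth topology~\cite{Gompf}, and the Seiberg-Witten invariants~\cite{Witten} are the usual means of telling the results apart. For surfaces of higher genus, the available product formulae mostly compute totals of the invariants over infinite families of \spinc{} structures. A total can vanish while its terms do not, so such formulae do not decide which classes are basic. Our aim is to get at the individual terms.

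Let $\Sg$ be a closed connected oriented surface of genus $g\ge1$. Let $\bar X_1$ and $\bar X_2$ be closed connected oriented smooth $4$-manifolds, containing embedded copies $\Sg_1$ and $\Sg_2$ of $\Sg$ with trivial normal bundles. Write $X_i$ for the complement of an open tubular neighbourhood of $\Sg_i$, and identify $\partial X_1$ with $Y=\Y$. Any orientation reversing diffeomorphism of the boundaries gives a manifold
$$X=\bar X_1\#_\Sg\bar X_2=X_1\cup_YX_2 .$$
The group $H=H^1(Y;\Z)\cong H_2(Y;\Z)$ is generated by $\Sg$ and the \emph{rim tori} $\gamma\times S^1$, for $\gamma$ a curve in $\Sg$. It parametrises the ways of gluing two \spinc{} structures, through the map $\delta$ in the exact sequence
\begin{equation}\label{eq:mv}
H^1(X_1)\oplus H^1(X_2)\to H\xrightarrow{\ \delta\ }H^2(X)\to H^2(X_1)\oplus H^2(X_2).
\end{equation}

Suppose for a moment that $b_1(\bar X_i)=0$, that $b^+(\bar X_i)>1$ is odd and that $[\Sg_i]$ is not torsion. Mu\~noz~\cite{Munoz} showed that a basic class of $X$ restricts to $Y$ as $n\PD[S^1]$, with $n$ even and $|n|\le2g-2$. For summands of simple type, $g\ge2$ and $|n|=2g-2$, he computed the total of the invariants over all gluings; see also~\cite{MST}. Totals over rim tori were later computed for every $n\neq0$ by Mu\~noz and Wang~\cite{MW}, and for every $n$ in Heegaard Floer theory by Jabuka and Mark~\cite{JM}. For $n\ne0$ the totals vanish unless $n\equiv2g-2\pmod4$, and for summands of simple type they vanish unless $|n|=2g-2$ \cite[Theorems 1.2 and 1.3]{MW}. To pass from totals to basic classes, \cite{MW} needs a further hypothesis on the sum, called admissibility. Our first result needs no such hypothesis, and includes $n=0$.

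\begin{thm}\label{thm:1}
Let $X=\bar X_1\#_\Sg\bar X_2$ have $b^+>1$, and suppose that some rim torus is non-zero in $H_2(X;\R)$. Then $X$ has simple type, and each of its basic classes restricts to $Y$ as $n\PD[S^1]$, where $|n|\le2g-2$ and
$$n\equiv2g-2+\chi(\bar X_1)+\sigma(\bar X_1)\pmod4 .$$
The hypotheses hold whenever $b_1(\bar X_i)=0$ and $[\Sg_i]$ is not torsion for $i=1,2$. In that case $n\equiv2g-2\pmod 4$ if $b^+(\bar X_1)$ is odd, and $n\equiv2g\pmod 4$ if it is even.
\end{thm}

The congruence is the new part of this statement. Simple type in the presence of an essential torus of square zero goes back to~\cite{MMS}.

The second result computes the invariants themselves. Let $\ft_d$ be the \spinc{} structure on $Y$ with $c_1(\ft_d)=(2d+2-2g)\PD[S^1]$. A \emph{left piece of degree $d$} is a compact connected oriented $4$-manifold $X_1$ with $\partial X_1=Y$, together with a homology orientation, a \spinc{} structure, and an isomorphism of the restriction of that structure to $Y$ with $\ft_d$. \emph{Right pieces} are defined in the same way, with $\partial X_2=\overline Y$. A piece is \emph{regular} if $H^1(X_i;\R)\to H^1(Y;\R)$ is zero. This is the case when $b_1(\bar X_i)=0$ and $[\Sg_i]$ is not torsion.

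A left and a right piece of the same degree determine a homology orientation and a \spinc{} structure $\fs_0$ on $X=X_1\cup_YX_2$. Put $\fs_h=\fs_0+\delta h$ and, for regular pieces,
$$\la X_1,X_2\ra=\sum_{h\in H}SW_X(\fs_h)\,e^h\in\Z[H].$$
The $\fs_h$ are distinct, so no totals are being taken. Every non-zero invariant $SW_X(\fs)$ is a coefficient of such a polynomial, with $0\le d\le2g-2$.

\begin{thm}\label{thm:2}
Let $0\le d\le2g-2$. For each subset $I\subset\{1,\dots,2g-2\}$ with $d$ elements there are a left piece $U_I$ and a right piece $V_I$ of degree $d$, simply connected and with $\la U_I,V_I\ra\ne0$, such that
$$\la X_1,X_2\ra=\sum_{|I|=d}\frac{\la X_1,V_I\ra\,\la U_I,X_2\ra}{\la U_I,V_I\ra}$$
for all regular pieces $X_1$, $X_2$ of degree $d$. The number of terms is optimal: if $\la X_1,X_2\ra=\sum_{j=1}^mp_j(X_1)\,q_j(X_2)$ for all such pieces, with $p_j$ and $q_j$ taking values in a field containing $\Z[H]$, then $m\ge\binom{2g-2}{d}$.
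\end{thm}

All the terms are ordinary invariants of closed manifolds, and nothing is assumed about $b^+(\bar X_i)$ or simple type. The pieces $U_I$ and $V_I$ are explicit. The denominators are invariants of fixed symplectic manifolds; we prove that they are non-zero but do not evaluate them. Some auxiliary manifolds are unavoidable, because rim surgery changes the left hand side without changing $\bar X_1$~\cite{FS}.

In~\cite[Section 5]{Munoz} it was expected that summands of simple type give no basic classes with $|n|<2g-2$. Theorem~\ref{thm:1} confirms this for $g=2$. It fails for every $g\ge3$, because our construction also shows that theorem~\ref{thm:1} is sharp.

\begin{cor}\label{cor:3}
Let $g\ge2$ and let $n$ be even with $|n|\le2g-2$. There are simply connected manifolds $\bar X_1$ and $\bar X_2$, of simple type and with $b^+>1$, containing surfaces of genus $g$ and square zero with simply connected complements, such that $\bar X_1\#_\Sg\bar X_2$ is symplectic and has a basic class $\kappa$ with $\kappa\cdot\Sg=n$. The numbers $b^+(\bar X_i)$ are odd if $n\equiv2g-2\pmod4$, and even otherwise.
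\end{cor}

Several ingredients come from earlier work. Abstract pairings of relative invariants which keep track of the gluing are well known~\cite{KMbook,JM}; see also~\cite{TS} for a sum formula in terms of relative invariants. When only one term occurs, the individual gluings are governed by the results of Taubes~\cite{Taubes2} for $g=1$, and by the relative invariants of Fintushel and Stern~\cite{FS} for $|n|=2g-2$. Our perturbation of the equations is Witten's~\cite{Witten}. D.~Wang~\cite{Wang1,Wang2} used it on $\Y$, where he counted the critical points and computed the perturbed Floer group. The main new ingredient here is the family $U_I$, $V_I$, which provides an orthogonal basis of that group consisting of relative invariants of $4$-manifolds. Both theorems follow from its existence.

\section{Seiberg-Witten invariants}
\label{sec:2}

We fix conventions and list the facts to be used; see~\cite{Morgan,KMbook}. Let $X$ be a closed oriented Riemannian $4$-manifold with $b^+>1$ and a homology orientation. Let $\fs$ be a \spinc{} structure, with spinor bundles $W^\pm$, and let $\omega$ be a real $2$-form. The equations for a connection $A$ on $\det W^+$ and a section $\Phi$ of $W^+$ are
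\begin{equation}\label{eq:sw}
D_A\Phi=0,\qquad\rho\big((F_A-i\omega)^+\big)=(\Phi\Phi^*)_0 .
\end{equation}
For generic $\omega$ the moduli space $\M$ is a closed oriented manifold of dimension
$$\dim\fs=\tfrac14\big(c_1(\fs)^2-2\chi-3\sigma\big).$$
Its homology class $[\M]$ in the space of irreducible configurations modulo gauge does not depend on the metric or on $\omega$. It is zero for all but finitely many $\fs$. Since $c_1(\fs)^2\equiv\sigma\pmod8$, on any closed oriented $4$-manifold we have
\begin{equation}\label{eq:parity}
\dim\fs=0\quad\Longrightarrow\quad\chi+\sigma\equiv0\pmod4 .
\end{equation}

Let $SW_X(\fs)$ be the signed number of points of $\M$ if $\dim\fs=0$, and zero otherwise. We call $c_1(\fs)$ a \emph{basic class} if $SW_X(\fs)\ne0$. The negative of a basic class is basic. We say that $X$ has \emph{simple type} if $\mu\cap[\M]=0$ for all $\fs$, where $\mu$ is the first Chern class of the base point bundle. When $b_1=0$ this means that the moduli spaces of positive dimension carry no invariants.

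\begin{prop}\label{prop:facts}
Let $b^+(X)>1$.
\begin{enumerate}
\item \textup{(\cite{KMthom,MST})} If $[\M]\ne0$ for $\fs$, and $S\subset X$ is a connected embedded surface of genus $k\ge1$ and square zero, then $|c_1(\fs)\cdot S|\le2k-2$.
\item \textup{(\cite{Taubes1})} If $X$ is symplectic, its canonical \spinc{} structure, whose first Chern class is $c_1(TX)$, has invariant $\pm1$.
\end{enumerate}
\end{prop}

Suppose that $Y\subset X$ and $[\M]\ne0$. Applying (1) to the rim tori and to $\Sg$, and using that $H^2(Y;\Z)$ has no torsion, we get
\begin{equation}\label{eq:range}
\fs|_Y\cong\ft_d\quad\text{for some }d\text{ with }0\le d\le2g-2 .
\end{equation}

\section{Splitting along $\Y$}
\label{sec:3}

We begin with the homological properties of regular pieces.

\begin{lem}\label{lem:regular}
If $b_1(\bar X_i)=0$ and $[\Sg_i]$ is not torsion, then $X_i$ is regular. Every class in $H^2(Y;\R)$ extends over a regular piece. If $X_1$ and $X_2$ are both regular, then $\delta$ and the map $H_2(Y;\R)\to H_2(X;\R)$ are injective, and $b^+(X)\ge2g+1$.
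\end{lem}

\begin{proof}
The kernel of $H_1(X_i;\R)\to H_1(\bar X_i;\R)$ is spanned by the meridian of $\Sg_i$. The meridian vanishes if some closed surface has non-zero intersection number with $\Sg_i$, so the first hypotheses give $b_1(X_i)=0$. The second claim holds because the images of $H^1(X_i;\R)$ and $H^2(X_i;\R)$ in the cohomology of $Y$ are each other's annihilators. Injectivity of $\delta$ follows from~\eqref{eq:mv}. Finally, $\delta$ is Poincar\'e dual to $H_2(Y)\to H_2(X)$, whose image is then isotropic of rank $2g+1$.
\end{proof}

We now construct $U_I$ and $V_I$. For $k\ge1$, blow up $\C P^1\times\C P^1$ at the base points of a generic pencil of curves of bidegree $(2,k+1)$. The result is a K\"ahler surface with $\chi+\sigma=4$, fibred by curves of genus $k$. Let the \emph{cap} $Z_k$ be the complement of a small tubular neighbourhood of a smooth fibre $F_k$. It is simply connected, since an exceptional sphere meets $F_k$ once, and $(\chi+\sigma)(Z_k)=2k+2$.

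Take a pants decomposition of $\Sg$ along non-separating curves, and shrink the pants to disjoint subsurfaces $P_1,\dots,P_{2g-2}$. (For $g=1$ there are none.) In $\Sg\times[-1,1]$, with second coordinate $t$, let $\Sg^-$, $\Sg^0$, $\Sg^+$ be the levels $t=-1,0,1$. Let $N_i^\pm$ be a thin regular neighbourhood of $P_i\times\{\pm\frac12\}$. Its boundary $S_i^\pm$ has genus two. We orient $S_i^\pm$ so that its face farther from $\Sg^0$ has the orientation of $\Sg$. For $I,J\subset\{1,\dots,2g-2\}$ put
$$M_{IJ}=\big(\Sg\times[-1,1]\big)\setminus\Big(\bigcup_{i\in I}\operatorname{int}N_i^-\ \cup\ \bigcup_{j\in J}\operatorname{int}N_j^+\Big).$$
Orient $M_{IJ}\times S^1$ by $dt\wedge d\theta\wedge\vol_\Sg$, where $\theta$ is the coordinate on $S^1=\R/\Z$.

For each component $S$ of $\partial M_{IJ}$, say of genus $k$, glue a copy of $Z_k$ to $S\times S^1$. We use an orientation preserving diffeomorphism $F_k\to S$, fixed once for each $S$, times whichever of the maps $\theta\mapsto\pm\theta$ makes the union oriented. Call the resulting closed manifold $X_{IJ}$. The hypersurface $Y=\Sg^0\times S^1$ divides it into two parts. The part on the side $t\le0$ depends only on $I$, and we call it $U_I$. The other part depends only on $J$, and we call it $V_J$.

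\begin{lem}\label{lem:top}
The manifolds $U_I$ and $V_I$ are simply connected, and each has $\chi+\sigma=2g+2+6|I|$.
\end{lem}

\begin{proof}
We treat $U_I$. Filling the handlebodies $N_i^-$ back in gives $\Sg\times[-1,0]$. So the fundamental group of $M_{IJ}\cap\{t\le0\}$ is normally generated by loops in $\Sg^-$ and in the $S_i^-$. The caps kill these loops and the circle factor. The product of a $3$-manifold with a circle has $\chi=\sigma=0$, so the second claim follows by additivity.
\end{proof}

\begin{prop}\label{prop:symp}
The manifold $X_{II}$ has a symplectic form which is positive on the oriented surfaces $\Sg^\pm$ and $S_i^\pm$, $i\in I$.
\end{prop}

\begin{proof}
We first construct a closed form which degenerates along some tori, and then perturb it.

Let $\Sg'$ be the complement in $\Sg$ of open collar neighbourhoods of the $P_i$, $i\in I$, containing the projections of the $N_i^\pm$. The part of $M_{II}$ over $\Sg'$ is $\Sg'\times[-1,1]$. The part over $P_i$ consists of three products of $P_i$ with an interval: a lower, a middle and an upper one. We call all these products \emph{pages}. The part over the collar of a boundary circle $c$ of $P_i$ is $c\times O$, where $O$ is a rectangle with two notches cut in one side. Regard $O$ as an octagon. Four alternate sides meet the pages, in the cyclic order $\Sg'$, lower, middle, upper. The four sides between them lie in $\Sg^-$, $S_i^-$, $S_i^+$, $\Sg^+$, in this order.

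Identify $O$ with
$$\{\xi=x+iy\in\C:\ |f|\le1,\ |v|\le1\},\qquad\text{where }\xi^2=f+iv,$$
so that $f=1$ on the sides in $\Sg^+$ and $S_i^-$, and $f=-1$ on the sides in $\Sg^-$ and $S_i^+$. Near the other four sides we arrange that $f$ and $v$ continue the interval coordinate and a collar coordinate of the adjacent page. Thus $f$ extends to each page as a function of $t$. It is decreasing on the middle pages and increasing on the others.

Choose an angular coordinate $\varphi$ on $c$ with $dx\wedge dy\wedge d\theta\wedge d\varphi>0$. On $c\times O\times S^1$ put
$$\omega_0=\re\big(d(\xi^2)\wedge d(\theta+i\varphi)\big)=df\wedge d\theta+d\varphi\wedge dv .$$
Then $\omega_0^2=8|\xi|^2\,dx\wedge dy\wedge d\theta\wedge d\varphi$, which is positive off the torus $T_c=\{\xi=0\}$. Over each page extend $\omega_0$ as $df\wedge d\theta+\nu$, where $\nu$ is an area form on the underlying surface, equal to $d\varphi\wedge dv$ near its boundary. The form $\nu$ induces the orientation of $\Sg$, except on the middle pages, where it induces the opposite one. Positivity of $\omega_0^2$ at the junctions shows that these requirements are compatible.

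Near each boundary component $S\times S^1$ we now have $\omega_0=df\wedge d\theta+\nu_S$, with $\nu_S$ a positive area form for the chosen orientation of $S$. By the symplectic neighbourhood theorem, the K\"ahler form has the same shape near $\partial Z_k$. Multiply it by a constant to match the areas, and isotope the gluing map by Moser's theorem. Then $\omega_0$ extends over the caps. We obtain a closed form on $X_{II}$ which is symplectic off the tori $T_c$.

Each $T_c$ is homologous to the rim torus $c\times S^1\subset Y$, and $c$ is non-separating. By lemmas~\ref{lem:regular} and~\ref{lem:top}, $T_c$ is non-zero in $H_2(X_{II};\R)$. So there is a closed form $\omega_1$ with non-zero integral over every $T_c$. After adding an exact form we may suppose that
$$\omega_1=r_c\,(dx\wedge dy+d\theta\wedge d\varphi),\qquad r_c\ne0,$$
on a neighbourhood of $T_c$. There $\omega_0\wedge\omega_1=0$, so $(\omega_0+\epsilon\omega_1)^2=\omega_0^2+\epsilon^2\omega_1^2>0$ for all $\epsilon\neq0$. On the compact complement of these neighbourhoods $\omega_0$ is non-degenerate. Hence $\omega_0+\epsilon\omega_1$ has the required properties for small $\epsilon>0$.
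\end{proof}

The octagon above is the one in Floer's excision cobordism, as used in~\cite{KMsut}.

Fix such a symplectic form for each $I$, and give $U_I$ and $V_I$ the restrictions of the canonical \spinc{} structure of $X_{II}$. The adjunction formula gives
\begin{equation}\label{eq:c1}
c_1\cdot\Sg^\pm=2-2g,\qquad c_1\cdot S_i^\pm=-2\quad(i\in I).
\end{equation}
Since $[\Sg^0]=[\Sg^-]-\sum_{i\in I}[S_i^-]$, we get $c_1\cdot\Sg^0=2|I|+2-2g$. By proposition~\ref{prop:facts}(2) and~\eqref{eq:range}, the restriction to $Y$ is isomorphic to $\ft_{|I|}$. Choose one isomorphism, to be used on both sides, and choose homology orientations. Then $U_I$ and $V_I$ are regular pieces of degree $|I|$.

\begin{prop}\label{prop:orth}
Let $|I|=|J|$. Then $\la U_I,V_J\ra\ne0$ if and only if $I=J$.
\end{prop}

\begin{proof}
If $I=J$, the coefficient of $e^0$ is $\pm1$ by proposition~\ref{prop:facts}(2).

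Otherwise pick $j\in J\setminus I$. Take a function $\Sg\to[-1,1]$ which equals $1$ over the projection of $N_j^+$, and $-1$ outside a small neighbourhood of that projection. Since $N_j^-$ has not been removed, the graph of this function lies in $M_{IJ}$. It gives a surface in $X_{IJ}$ of genus $g$ and square zero, in the class $[\Sg^-]+[S_j^+]$. As $\Sg^-\subset U_I$ and $S_j^+\subset V_J$, equation~\eqref{eq:c1} shows that every $c_1(\fs_h)$ takes the value $-2g$ on it. So all the $SW_{X_{IJ}}(\fs_h)$ vanish, by proposition~\ref{prop:facts}(1).
\end{proof}

\section{Seiberg-Witten equations for $\Y$}
\label{sec:4}

We shall perturb the equations on $\R\times Y$ so that there are few critical points and no trajectories joining them. For a holomorphic $1$-form $\eta$ on $\Sg$ with zero set $Z$, a \emph{relative period} is the integral of $\eta$ over a class in $H_1(\Sg,Z;\Z)$. The next lemma uses two standard operations on translation surfaces.

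\begin{lem}\label{lem:eta}
Let $0\ne\lambda\in H^1(\Sg;\R)$. There are a complex structure on the oriented surface $\Sg$ and a holomorphic $1$-form $\eta$, with $[\re\eta]=\lambda$, such that the zeros of $\eta$ are simple and no non-zero relative period of $\eta$ is real.
\end{lem}

\begin{proof}
Start with any complex structure, and with the holomorphic form whose real part represents $\lambda$. Near a zero of order $m\ge2$ write $\eta=d(z^{m+1})$. Replace this by $dG$, where $G=z^{m+1}-\epsilon\psi(z)z$ and $\psi$ is a cut-off function equal to $1$ on a disc about the origin. For small $\epsilon\ne0$ the map $G$ is holomorphic on that disc, with $m$ simple critical points, and is an orientation preserving local diffeomorphism outside it. Declaring $G$ holomorphic defines a new complex structure. The class of $\eta$ has not changed. In this way we make all the zeros simple.

Next replace $\eta$ by $\eta+is\re\eta$, with $s\in\R$. This composes the local primitives of $\eta$ with a linear shear of $\C$. Use the sheared primitives as charts, and their square roots at the zeros. We get a Riemann surface on which the new form is holomorphic with simple zeros, and we identify it with $\Sg$ by a diffeomorphism isotopic to the identity. The class of the real part is unchanged, while a relative period $p+iq$ becomes $p+i(q+sp)$. All but countably many $s$ have the required property.
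\end{proof}

Fix such an $\eta$, a K\"ahler metric on $\Sg$ and a number $\tau\in\R$. Give $Y$ the product metric, and put
$$\omega=d\theta\wedge\re\eta+\tau\,\vol_\Sg .$$
Any class in $H^2(Y;\R)$ which is non-zero on some rim torus has a representative of this kind. With the coordinate $t+i\theta$ on $\R\times S^1$, the cylinder $\R\times Y$ is a K\"ahler surface. The $(2,0)$-part of $\omega$ is the holomorphic form
$$\Omega=\tfrac14(d\theta-i\,dt)\wedge\eta ,$$
which vanishes to first order along $\R\times S^1\times Z$ and nowhere else.

For the \spinc{} structure $\ft_d$ we have $W^+=E\oplus(\Lambda^{0,2}\otimes E)$, where $E$ is pulled back from a line bundle of degree $d$ on $\Sg$. Write $\Phi=(\alpha,\beta)$, and let $B$ be the connection on $E$ determined by $A$. Then $F_A-2F_B$ is pulled back from $\Sg$. After a constant rescaling of the spinor, equations~\eqref{eq:sw} become (see~\cite[Chapter 7]{Morgan})
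\begin{equation}\label{eq:k}
\begin{cases}
\db_B\alpha+\db_B^*\beta=0,\\
F_A^{0,2}-i\bar\Omega=\frac12\bar\alpha\beta,\\
i\Lambda F_A+\tau=\frac12\big(|\beta|^2-|\alpha|^2\big).
\end{cases}
\end{equation}
The \emph{critical points} are the solutions independent of $t$, in temporal gauge, up to gauge transformations of $Y$. We also regard them as solutions on the closed surface $(\R/\Z)\times Y$.

\begin{lem}\label{lem:witten}
Let $Q$ be $(\R/\Z)\times Y$ or $\R\times Y$, and consider a solution of~\eqref{eq:k} on $Q$. In the second case suppose that it converges exponentially, with its derivatives, to critical points at which $\db_B^*\beta=0$ and $F_A^{0,2}=0$. Then
\begin{equation}\label{eq:id}
\|F_A^{0,2}\|^2+\|\db_B^*\beta\|^2=-\frac i2\int_QF_B\wedge d\theta\wedge\eta .
\end{equation}
If this number is zero, then $\alpha$ and $\bar\beta$ are holomorphic and have no common zero, and the divisor of $\alpha$ is the pull-back of a subset $\D\subset Z$ with $d$ elements. Any two solutions of this kind with the same $\D$ are gauge equivalent.
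\end{lem}

\begin{proof}
We follow Witten's argument~\cite{Witten}. Apply $\db_B$ to the first equation, pair with $\beta$ and integrate by parts. The hypotheses dispose of the boundary terms, and the second equation gives
$$0=\int\la F_B^{0,2},\bar\alpha\beta\ra+\|\db_B^*\beta\|^2=\int\la F_A^{0,2},F_A^{0,2}-i\bar\Omega\ra+\|\db_B^*\beta\|^2 .$$
So the left hand side of~\eqref{eq:id} equals $-i\int F_A\wedge\Omega=-2i\int F_B\wedge\Omega$. The term of $\Omega$ containing $dt$ contributes nothing: $\int_YF_B\wedge\eta=0$ on each slice, because $E$ is pulled back from $\Sg$. This proves~\eqref{eq:id}.

If both sides vanish, then $\db_B$ is integrable, $\alpha$ and $\bar\beta$ are holomorphic, and $\alpha\bar\beta=2i\Omega$. The divisor of $\Omega$ is smooth and reduced. Hence $\alpha$ and $\bar\beta$ have no common zero, and $\alpha$ vanishes along some of its components. There are $d$ of these, since $E$ has degree $d$ on $\Sg$.

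Two such solutions with the same $\D$ differ by a complex gauge transformation. Let $e^u$ be its modulus. Subtracting the two instances of the third equation gives
\begin{equation}\label{eq:kw}
2\Delta u+\tfrac12(e^{2u}-1)|\alpha|^2+\tfrac12(1-e^{-2u})|\beta|^2=0,
\end{equation}
where $\Delta=d^*d$. So $u$ has no positive maximum and no negative minimum. On the closed surface this gives $u=0$.

On the cylinder, the limits are solutions of the same kind on the closed surface. They have the same set $\D$, because $\alpha$ vanishes over $\D$ and $\beta$ over $Z\setminus\D$. So the limits of the two solutions are gauge equivalent. Now $e^{2u}$ is the ratio of the two values of $|\alpha|^2$, and $e^{-2u}$ is the ratio of the two values of $|\beta|^2$. Since $\alpha$ and $\beta$ have no common zero in the limit, $u$ tends uniformly to zero at both ends. Again $u=0$.
\end{proof}

The next proposition is known~\cite{Wang1,Wang2}. We include a proof in the form that we need.

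\begin{prop}\label{prop:crit}
There are at most $\binom{2g-2}d$ critical points for $\ft_d$. They are irreducible and non-degenerate.
\end{prop}

\begin{proof}
At a critical point $F_B$ has no $dt$ component, so the right hand side of~\eqref{eq:id} vanishes on $(\R/\Z)\times Y$. The bound and irreducibility follow from lemma~\ref{lem:witten}.

Let $(\dot B,\dot\alpha,\dot\beta)$ be a solution of the linearised equations on $Y$, pulled back to $(\R/\Z)\times Y$. Put
$$b=\dot B^{0,1},\qquad p=\db_B\dot\alpha+b\alpha,\qquad q=\db_B^*\dot\beta+(b\wedge\cdot)^*\beta .$$
The first two linearised equations are $p+q=0$ and $4\db b=\bar\alpha\dot\beta+\bar{\dot\alpha}\beta$. Using $\db_B^2=0$, $\db_B\alpha=0$ and $\db_B^*\beta=0$, we find
$$-\|p\|^2=\int\la p,q\ra=\int\la\db_Bp,\dot\beta\ra+\int\la b\wedge p,\beta\ra=\int\la\db b,\bar\alpha\dot\beta+\bar{\dot\alpha}\beta\ra=4\|\db b\|^2 .$$
So $p=0$ and $\bar\alpha\dot\beta+\bar{\dot\alpha}\beta=0$. As $\alpha$ and $\beta$ have no common zero, there is a smooth function $\zeta$ on $Y$ with $\dot\alpha=\zeta\alpha$ and $\dot\beta=-\bar\zeta\beta$. Then $p=0$ gives $b=-\db\zeta$. The third linearised equation says that $u=\re\zeta$ satisfies $2\Delta u+(|\alpha|^2+|\beta|^2)u=0$, so $u=0$. Thus our solution is tangent to the gauge orbit.
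\end{proof}

The idea of excluding trajectories by a condition on the phases of the periods is familiar from Landau-Ginzburg models; compare~\cite{Wang1}.

\begin{prop}\label{prop:noflow}
Every solution of finite energy on $\R\times Y$ for $\ft_d$ is gauge equivalent to a constant one.
\end{prop}

\begin{proof}
By non-degeneracy, the solution converges exponentially in a suitable gauge to critical points at the two ends~\cite[Section 13]{KMbook}. Let $\D_-$ and $\D_+$ be the corresponding subsets of $Z$.

For fixed $\theta$, the restriction of $B$ to $\R\times\{\theta\}\times\Sg$ gives a path of holomorphic structures on $E|_\Sg$, running from $\mathcal O(\D_-)$ to $\mathcal O(\D_+)$. By Abel's theorem,
$$\frac i{2\pi}\int_{\R\times\{\theta\}\times\Sg}F_B\wedge\eta=\pm\int_\gamma\eta$$
for some integral $1$-chain $\gamma$ with $\partial\gamma=\D_+-\D_-$. This relative period is a continuous function of $\theta$ with values in a countable set, so it is constant. Hence the right hand side of~\eqref{eq:id} is $\pi$ times a relative period. It is real, since it equals the left hand side, so it vanishes by lemma~\ref{lem:eta}. Lemma~\ref{lem:witten} now shows that the solution is equivalent to the constant solution given by either of its limits.
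\end{proof}

\section{Gluing theory}
\label{sec:5}

Keep $d$, the metric on $Y$ and the form $\omega$ fixed. Choose a representative $a$ of each critical point, and a map $u_h:Y\to S^1$ in each class $h\in H$. Let $\ell:H\to\R$ be the homomorphism which records the change of the perturbed Chern-Simons-Dirac functional under $u_h$.

Let $X_i$ be a piece of degree $d$ over which $\omega$ extends as a closed form. Attach a cylindrical end, fix a metric and an extension, and add a generic compactly supported self-dual form to the perturbation. We write $\M(X_1;a,h)$ for the space of solutions converging to $u_h\cdot a$, modulo gauge transformations converging to $1$. We define $\M(X_2;a,h)$ in the same way with $u_h^{-1}\cdot a$. Signs are chosen so that elements of $\M(X_1;a,h_1)$ and $\M(X_2;a,h_2)$ fit together in the structure $\fs_{h_1+h_2}$, and so that the energy increases with $\ell(h)$. Let $X^T$ be $X_1\cup_YX_2$ with a neck $[-T,T]\times Y$ inserted.

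We quote the general transversality, compactness and gluing theorems for closed perturbing forms and non-degenerate critical points, from \cite[Sections 24--26 and 29--32]{KMbook} and \cite[Parts I and II]{Froyshov}. The energy bound which they require holds because $\int_{X^T}(F_A-i\omega)^2$, with $\omega$ the closed extension, depends only on the \spinc{} structure and not on $T$. In general their statements involve reducibles and broken trajectories. By propositions~\ref{prop:crit} and~\ref{prop:noflow} neither occurs here, and no further perturbation is needed on the cylinder. The statements then read as follows.

\begin{prop}\label{prop:glue}
Let $X_1$ and $X_2$ be a left and a right piece, equipped as above.
\begin{enumerate}
\item The space $\M(X_i;a,h)$ is a smooth manifold whose dimension is a Fredholm index $\ind(X_i;a,h)$, and it is empty if the index is negative. It is oriented by the homology orientation of $X_i$ and a choice made once for each $a$. Moreover,
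$$\ind(X_1;a,h_1)+\ind(X_2;a,h_2)=\dim\fs_{h_1+h_2}.$$
\item If $X_i$ is regular, these spaces are compact, and for each constant $C$ only finitely many of those with $\ell(h)\le C$ are non-empty.
\item A sequence of solutions for $\fs_h$ on $X^T$, with $T\to\infty$, has a subsequence converging modulo gauge to a point of some $\M(X_1;a,h_1)\times\M(X_2;a,h_2)$ with $\fs_{h_1+h_2}\cong\fs_h$. The restrictions to the central slice converge modulo gauge to $a$.
\item Suppose that both pieces are regular and $\dim\fs_h=0$. For large $T$ the moduli space for $\fs_h$ on $X^T$ is cut out transversally, and is in orientation preserving bijection with
$$\coprod_a\ \coprod_{h_1+h_2=h}\M(X_1;a,h_1)\times\M(X_2;a,h_2).$$
\end{enumerate}
\end{prop}

Let $\hat R$ be the ring of formal sums $\sum n_he^h$ with integer coefficients which, for each $C$, have only finitely many non-zero terms with $\ell(h)\le C$. It contains $\Z[H]$. It is an integral domain, because the parts of lowest order multiply in $\Z[H]$. Call its field of fractions $\mathbb K$.

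The form $\omega$ extends over every regular piece, by lemma~\ref{lem:regular}. For such a piece put
$$\Psi_a(X_i)=\sum_h\#\M(X_i;a,h)\,e^h\in\hat R,$$
where $\#$ denotes the signed count when the index is zero, and is zero otherwise. Regard $\Psi(X_1)=(\Psi_a(X_1))_a$ as a row vector and $\Psi(X_2)$ as a column vector. Parts (1) and (4) of proposition~\ref{prop:glue} give
\begin{equation}\label{eq:pair}
\la X_1,X_2\ra=\Psi(X_1)\,\Psi(X_2).
\end{equation}

Theorems~\ref{thm:1} and~\ref{thm:2} will both be deduced from the next statement. It holds for every choice of $\omega$ as in section~\ref{sec:4}.

\begin{thm}\label{thm:basis}
Let $0\le d\le2g-2$. Let $\mathbf U$ be the matrix with rows $\Psi(U_I)$ and $\mathbf V$ the matrix with columns $\Psi(V_I)$, for $|I|=d$. Then $\mathbf U$ and $\mathbf V$ are square and invertible over $\mathbb K$, and $\mathbf{UV}$ is diagonal with entries $\la U_I,V_I\ra$.
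\end{thm}

\begin{proof}
Put $N=\binom{2g-2}d$. By~\eqref{eq:pair} and proposition~\ref{prop:orth}, $\mathbf{UV}$ is a diagonal $N\times N$ matrix with the stated entries, all non-zero. So $\mathbf U$ and $\mathbf V$ have rank $N$. By proposition~\ref{prop:crit}, $\mathbf U$ has at most $N$ columns and $\mathbf V$ at most $N$ rows.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:2}]
Theorem~\ref{thm:basis} shows that $\mathbf V(\mathbf{UV})^{-1}\mathbf U$ is the identity. Insert it into~\eqref{eq:pair}:
$$\la X_1,X_2\ra=\big(\Psi(X_1)\mathbf V\big)\,(\mathbf{UV})^{-1}\,\big(\mathbf U\,\Psi(X_2)\big).$$
By~\eqref{eq:pair} again, the two outer factors have entries $\la X_1,V_I\ra$ and $\la U_I,X_2\ra$. This is the required formula, and all its terms lie in the field of fractions of $\Z[H]$. A formula with $m$ terms would force the invertible matrix $(\la U_I,V_J\ra)$ to have rank at most $m$, so $m\ge\binom{2g-2}d$.
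\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:1}]
By hypothesis some class in $H^2(X;\R)$ is non-zero on a rim torus. By lemma~\ref{lem:eta} we can choose $\omega$, as in section~\ref{sec:4}, to represent its restriction to $Y$. Then $\omega$ extends as a closed form over $X_1$ and $X_2$.

Let $\fs$ be a \spinc{} structure with $[\M]\ne0$. By~\eqref{eq:range}, $\fs|_Y\cong\ft_d$ with $0\le d\le2g-2$. Thus $X_1$ and $X_2$ become pieces of degree $d$, not necessarily regular, with $\fs_0=\fs$. Here $n=2d+2-2g$, so $|n|\le2g-2$.

Put the base point on the central slice. By proposition~\ref{prop:glue}(3), for large $T$ the restrictions of all solutions to this slice lie in disjoint contractible neighbourhoods of the critical points, within the irreducible configurations on $Y$ modulo gauge. This persists under a small further perturbation making $\M$ smooth. The base point bundle is pulled back by the restriction map, so it is trivial on $\M$. Hence $X$ has simple type.

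Now suppose that $SW_X(\fs)\ne0$. There are solutions for arbitrarily large $T$, so proposition~\ref{prop:glue}(3) gives non-empty spaces $\M(X_1;a,h_1)$ and $\M(X_2;a,h_2)$. Their indices are non-negative and add up to $\dim\fs=0$. Therefore $\ind(X_1;a,h_1)=0$.

Since $\mathbf V$ is invertible, its row indexed by $a$ is not zero. So there are $I$ and $h'$ with $|I|=d$ and $\ind(V_I;a,h')=0$. By additivity of the index, the closed manifold $X_1\cup_YV_I$ has a \spinc{} structure of dimension zero. From~\eqref{eq:parity} and lemma~\ref{lem:top} we get
\begin{align*}
0&\equiv(\chi+\sigma)(X_1\cup_YV_I)\\
&=\big((\chi+\sigma)(\bar X_1)+2g-2\big)+(2g+2+6d)\\
&\equiv(\chi+\sigma)(\bar X_1)+2d\pmod4 .
\end{align*}
An even number is congruent to its negative modulo $4$, so this is the stated congruence for $n=2d-(2g-2)$.

The last assertions follow from lemma~\ref{lem:regular} and the identity $\chi+\sigma=2(1-b_1+b^+)$.
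\end{proof}

\section{Examples}
\label{sec:6}

The manifolds of section~\ref{sec:3} show that theorem~\ref{thm:1} cannot be improved. Let $\bar U_I$ and $\bar V_I$ be the closed manifolds obtained by gluing $\Sg\times D^2$ to $U_I$ and $V_I$ along $Y$.

\begin{thm}\label{thm:ex}
Let $g\ge2$ and $|I|=d\ge1$. Then $\bar U_I$ and $\bar V_I$ are simply connected, have simple type, and have $b^+=3d+1$. Their sum $X_{II}$ along $\Sg$ is symplectic, and $c_1(TX_{II})$ is a basic class which takes the value $2d+2-2g$ on $\Sg$.
\end{thm}

\begin{proof}
The statements about $X_{II}$ were proved in section~\ref{sec:3}. We treat $\bar U_I$; the case of $\bar V_I$ is the same. By lemma~\ref{lem:top} it is simply connected and has $\chi+\sigma=6d+4$, so $b^+=3d+1$.

Pick $i\in I$. The hypersurface $S_i^-\times S^1$ exhibits $\bar U_I$ as a sum along a surface of genus two. Let $c\subset S_i^-$ be a curve lying over a boundary circle of $P_i$, and let $\gamma\subset S_i^-$ be a curve meeting $c$ once. The curve $c$ bounds in the adjacent cap $Z_2$. On the other side it is joined by an annulus to a curve in $\Sg^-$, which bounds in the cap $Z_g$. The resulting $2$-cycle has intersection number $\pm1$ with the rim torus $\gamma\times S^1$. So theorem~\ref{thm:1} applies to this decomposition, and $\bar U_I$ has simple type.
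\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:3}]
The negative of a basic class is basic, so we may suppose $n\ge0$. Apply theorem~\ref{thm:ex} with $d=g-1+n/2$. The complements of the surfaces are $U_I$ and $V_I$, which are simply connected. The number $3d+1$ is odd exactly when $d$ is even, that is, when $n\equiv2g-2\pmod4$.
\end{proof}

\begin{rem}
Take $g\ge4$ and $n=2g-6$ in corollary~\ref{cor:3}. The totals over rim tori with this value of $n$ all vanish, by~\cite[Theorem 1.2]{MW}, although there is a basic class. So admissibility cannot be dropped from the assertion about basic classes in that theorem. For summands with $b_1=0$ and $b^+$ odd, theorem~\ref{thm:1} shows that it can be dropped from the congruence in~\cite[Theorem 1.3]{MW}.
\end{rem}

\begin{rem}
Let $g=2$, and suppose that $b_1(\bar X_i)=0$, that $[\Sg_i]$ is not torsion and that $b^+(\bar X_1)$ is odd. By theorem~\ref{thm:1} every basic class of $X$ has $n=\pm2$, whatever the gluing map. So only $d=0$ and $d=2$ occur, and theorem~\ref{thm:2} gives all the invariants of $X$ by formulae with a single term. If instead $b^+(\bar X_1)$ is even, every basic class has $n=0$ and the formula has two terms.
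\end{rem}

\begin{rem}
The hypothesis on rim tori in theorem~\ref{thm:1} is needed. Blow up a K3 surface at two points of a smooth curve of genus two, obtaining $\bar X_1$, and let $\Sg_1$ be the proper transform of the curve. Take $\bar X_2=\Sg\times S^2$ with the standard gluing, so that $X=\bar X_1$. By the blow-up formula~\cite{FSblow}, the difference of the two exceptional classes is basic. It has $n=0$, whereas $2g-2+\chi+\sigma=10$. Here all the rim tori are null-homologous.
\end{rem}

\end{document}
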